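\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.2in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\E}{\mathcal{E}}
\newcommand{\one}{\mathbf{1}}

\title[A converse to the Kalmanson theorem]{Kalmanson electrical networks are circular planar up to a constant factor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Forcey proved that the resistance metric of a circular planar electrical network is Kalmanson, and observed that the converse is false. We prove that the converse is true up to an absolute constant. If the resistance metric of a network is Kalmanson, then its circular split network can be given conductances so that the two response matrices agree, as quadratic forms, within a factor of $48$. The proof rests on an exact characterization of these networks by random quadrangulations of a polygon. We also show that every Kalmanson metric is within a constant factor of a circular planar resistance metric, and we determine the graphs for which the conclusion of Forcey's theorem holds for all conductances.
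\end{abstract}

\maketitle

\section{Introduction}

Imagine that a circuit $N$ with $n$ pins, full of wires that pass over one another, has to be replaced by a circuit printed on a single layer. The pins are to sit around the rim in a prescribed order. Whatever voltages are applied to them, the replacement should draw about as much power as the original. Which measurements of $N$ guarantee that this can be done?

For an exact replacement the answer is due to Curtis, Ingerman and Morrow \cite{CIM} and to Colin de Verdi\`ere, Gitler and Vertigan \cite{CGV}: the circular minors of the response matrix, of all sizes, must be non-negative. Forcey \cite{F} found a necessary condition involving only four pins at a time. His main theorem says that the effective resistances of a circular planar network satisfy the Kalmanson inequalities, and so determine a circular split system of the kind used in phylogenetics. He also gave a network with five terminals which satisfies these inequalities and has no planar equivalent.

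Later work has described the planar case in full. The split weights of a planar network are the response entries of its dual, by a formula of Kenyon and Wilson \cite{KW}. Devadoss and Forcey \cite{DF} develop this correspondence and extend it to cactus networks. Gorbounov and Kazakov \cite{GK} identify the planar resistance metrics among the Kalmanson metrics by the non-negativity of all Pl\"ucker coordinates of a point in a Grassmannian. They stress that planarity is far from necessary for the Kalmanson property, and raise the question of describing the larger class. These results decide whether a network is exactly planar. They do not bound how far from planar a network with Kalmanson resistances can be.

We show that this distance is bounded independently of the number of terminals and of the conductances. Thus the four-point condition in Forcey's theorem already captures planarity up to a constant factor. Moreover, the planar replacement can be built on the split network itself, which until now has served to display the resistances as path lengths.

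\section{Outline and Results}

Section~\ref{prelim} fixes notation and states the earlier theorems that we use throughout. Our main result is Theorem~\ref{main} in Section~\ref{mainsec}: a network with Kalmanson resistances has a circular planar approximation within a factor of $48$, simultaneously for all terminal voltages. Along the way, Theorem~\ref{quad} characterizes these networks exactly. Theorem~\ref{metric} treats Kalmanson metrics that are not assumed to come from any network. Theorem~\ref{far} shows that without the Kalmanson condition the factor can be linear in $n$. Theorem~\ref{graphs} replaces planarity in Forcey's theorem by the weakest possible hypothesis on the graph. Theorems~\ref{metric} and~\ref{graphs} each rely on a substantial result from graph theory, quoted where it is needed; the proof of the main theorem is elementary. Section~\ref{recon} lists the steps of the construction, and Section~\ref{future} says what remains open.

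\section{Preliminaries}\label{prelim}

A \emph{network} $N$ is a finite connected graph with positive conductances on its edges and with $n\ge2$ of its nodes, the \emph{terminals}, labeled by $[n]$. It is \emph{circular planar} if it can be drawn without crossings in a disk with the terminals on the boundary. The circular order of the terminals is the counting order unless we say otherwise.

\subsection{Matrix formulas}
Let $M$ be the response matrix of $N$, with non-negative entries off the diagonal as in \cite{F}, and put $L=-M$. For a pair of terminals $e=(x,y)$ with $x<y$, write $c_e=M_{xy}$, and call $e$ a \emph{wire} if $c_e>0$. The wires form a connected graph, the Kron reduction of $N$. The power drawn at terminal voltages $u\in\mathbb R^n$ is
\[
\E_N(u)=u^TLu=\sum_{e=(x,y)}c_e(u_x-u_y)^2 .
\]
By Dirichlet's principle, this is the least power dissipated in $N$ by any extension of $u$ to the interior nodes. The resistance matrix $W=W(N)$ is given by
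\begin{equation}\label{res}
W_{xy}=(\one_x-\one_y)^TL^\dagger(\one_x-\one_y)=\max_{u\text{ non-constant}}\frac{(u_x-u_y)^2}{\E_N(u)},
\end{equation}
where $L^\dagger$ is the pseudoinverse and $\one_x$ is a standard basis vector.

\begin{definition}
A network $N'$ with the same terminals is a \emph{$\kappa$-approximation} of $N$ if
\[
\kappa^{-1}\E_N(u)\le \E_{N'}(u)\le\E_N(u)\qquad\text{for all }u\in\mathbb R^n .
\]
By \eqref{res}, this implies $W(N)\le W(N')\le\kappa W(N)$ entry by entry.
\end{definition}

\subsection{Splits and chords}
A metric $d$ on $[n]$ is \emph{Kalmanson} if
\[
d_{ik}+d_{jl}\ge\max(d_{ij}+d_{kl},\ d_{jk}+d_{il})
\]
whenever $i,j,k,l$ are in circular order. We call $N$ a \emph{Kalmanson network} if $W(N)$ is Kalmanson.

\begin{theorem}[Forcey \cite{F}]\label{forcey}
Every circular planar network is a Kalmanson network.
\end{theorem}

Mark $2n$ points $\frac12,1,\frac32,\dots,n-\frac12,n$ in clockwise order on a circle, so that no three chords between them meet at a point inside the disk. The integers are the terminals, and we call the half-integers \emph{gaps}. A \emph{circular split} is a chord $s=(a,b)$ between gaps $a<b$. Let $\one_s\in\mathbb R^n$ be the indicator vector of the terminals between $a$ and $b$. We write $e\times s$ when the chord $e=(x,y)$ crosses $s$, that is, when $\one_s(x)\ne\one_s(y)$. Weights $w_s\ge0$ on the circular splits define the distance
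\[
d_w(x,y)=\sum_s w_s\,(\one_s(x)-\one_s(y))^2 .
\]

\begin{theorem}[\cite{BD,CF}]\label{splits}
A metric is Kalmanson if and only if it equals $d_w$ for some weights $w_s\ge0$. These weights are unique.
\end{theorem}

Put $K=\sum_s w_s\one_s\one_s^T$. The equation $W(N)=d_w$ is equivalent to
\begin{equation}\label{inverse}
z^TKLu=z^Tu\qquad\text{for all $u,z\in\mathbb R^n$ with }\textstyle\sum_xz_x=0 .
\end{equation}
Indeed, $W(N)=d_w$ says that the quadratic forms $K$ and $L^\dagger$ agree on every $\one_x-\one_y$. By polarization this means that they agree as bilinear forms on vectors with sum zero. Those vectors form the image of $L$, and $z^TL^\dagger Lu=z^Tu$.

\subsection{Split networks}
We use the usual drawing of a split network as the dual of an arrangement. Let $d_w$ be a metric. The chords $s$ with $w_s>0$ cut the disk into convex cells, and cut each other into segments. The graph $\Sigma(w)$ has a node for each cell, and an edge across each segment joining the two adjacent cells. The edges across segments of $s$ form the \emph{class} of $s$. Distinct terminals lie in distinct cells, and we place the node of such a cell at its terminal. Thus $\Sigma(w)$ is circular planar.

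Following a straight chord $e=(x,y)$ from cell to cell gives a path $P_e$ from $x$ to $y$ in $\Sigma(w)$. It has one edge in the class of each split that crosses $e$, and no other edges. Any path from $x$ to $y$ must use all of these classes. So if the edges in the class of $s$ have length $w_s$, the distances between terminals are $d_w$.

\section{Electrical networks from split networks}\label{mainsec}

\begin{example}\label{five}
The counterexample in \cite{F} has
\[
c_{12}=c_{23}=c_{34}=c_{45}=c_{15}=2,\qquad c_{13}=c_{24}=1,
\]
and no other wires. Its circular minor $c_{14}c_{23}-c_{13}c_{24}$ is negative, so no circular planar network has the same response matrix. Nevertheless its resistance metric is $d_w$ for the following weights, where each split is named by one of its sides.
\[
\begin{array}{c|cccccccccc}
s&1&2&3&4&5&12&23&34&45&15\\ \hline
102\,w_s&9&12&12&9&15&3&2&3&9&9
\end{array}
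\]
\end{example}

So a converse to Theorem~\ref{forcey} has to allow some loss. A fixed loss is enough.

\begin{theorem}\label{main}
Every Kalmanson network $N$ has a circular planar $48$-approximation $N'$. If $W(N)=d_w$, then the graph of $N'$ can be taken to be a subgraph of the split network $\Sigma(w)$.
\end{theorem}

After multiplying the conductances of $N'$ by $\sqrt{48}$, the powers drawn by the two networks differ by a factor less than $7$ in either direction. Combining the theorem with Theorem~\ref{forcey} gives the following.

\begin{corollary}\label{local}
\textup{(a)} A family of networks has circular planar approximations with bounded $\kappa$ if and only if it has Kalmanson approximations with bounded $\kappa$.

\textup{(b)} Suppose that the Kron reduction of $N$ to each set of four terminals is equivalent to a circular planar network in the induced order. Then $N$ has a circular planar $48$-approximation.
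\end{corollary}

The proof of Theorem~\ref{main} occupies the next three subsections. We first reduce it to bounding the norm of a matrix which records the crossings of wires with splits. We then show that these crossings fit together into quadrangulations, and deduce the bound from this.

\subsection{Wiring the split network}
Let $W(N)=d_w$, and consider only splits with $w_s>0$. Choose a number $f_e>0$ for each wire, and put
\begin{equation}\label{kappa}
F_s=\sum_{e\times s}f_e,\qquad \kappa(f)=\max_e\ \frac{c_e}{f_e}\sum_{s\times e}w_sF_s ,
\end{equation}
where $e$ ranges over wires. Every $F_s$ is positive because the wires form a connected graph.

Start with conductance zero on all of $\Sigma(w)$. For each wire $e$ and each split $s\times e$, add
\[
\gamma_{es}=\frac{f_e}{w_sF_s}
\]
to the conductance of the edge of $P_e$ in the class of $s$. Discard the edges and nodes lying on none of the paths $P_e$. The result is a connected circular planar network $N_f$, in which the class of $s$ has total conductance $1/w_s$.

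\begin{lemma}\label{wiring}
The network $N_f$ is a $\kappa(f)$-approximation of $N$.
\end{lemma}

\begin{proof}
Fix $u$, and put $j_s=w_s\one_s^TLu$. Give each cell the voltage $\sum j_s$, summed over the splits $s=(a,b)$ for which the cell is on the same side as the terminals between $a$ and $b$. The terminals receive the voltages $\sum_sj_s\one_s=KLu$, and by \eqref{inverse} these differ from $u$ by a constant. The voltage drop on every edge in the class of $s$ is $|j_s|$. Hence
\[
\E_{N_f}(u)\le\sum_s\frac{j_s^2}{w_s}=(Lu)^TKLu=u^TLu=\E_N(u).
\]

For the other inequality, take any extension of $u$ to the nodes of $N_f$. Let $\Delta_{es}$ be its drop, in the direction from $x$ to $y$, on the edge of $P_e$ in the class of $s$. Then $\sum_{s\times e}\Delta_{es}=u_x-u_y$ for each wire $e=(x,y)$. By the Cauchy--Schwarz inequality, the power dissipated is
\[
\sum_e\sum_{s\times e}\gamma_{es}\Delta_{es}^2
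\ \ge\ \sum_e\frac{(u_x-u_y)^2}{\sum_{s\times e}\gamma_{es}^{-1}}
\ \ge\ \frac1{\kappa(f)}\sum_ec_e(u_x-u_y)^2 . \qedhere
\]
\end{proof}

\subsection{Quadrilaterals}
Let $\Pi$ be the polygon on the $2n$ marked points. A crossing pair $e\times s$ forms the two diagonals of a quadrilateral $Q(e,s)$, whose corners alternate between terminals and gaps. A \emph{quadrangulation} of $\Pi$ is a dissection into quadrilaterals by non-crossing diagonals. Each diagonal of a quadrangulation cuts off a polygon with an even number of corners, and so joins a terminal to a gap. Thus every piece has the form $Q(e,s)$.

\begin{theorem}\label{quad}
Let $N$ be any network and let $w_s\ge0$ be weights on the circular splits. Then $W(N)=d_w$ if and only if there is a random quadrangulation of $\Pi$ which contains each $Q(e,s)$ with probability $c_ew_s$. In particular, $N$ is a Kalmanson network exactly when such weights and such a random quadrangulation exist.
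\end{theorem}

\begin{proof}
Write $\partial$ for the clockwise boundary of a polygon, as a formal sum of oriented chords in which reversing a chord changes its sign. We first show that $W(N)=d_w$ is equivalent to
\begin{equation}\label{balance}
\sum_{e\times s}c_ew_s\,\partial Q(e,s)=\partial\Pi .
\end{equation}
Every chord in this equation joins a terminal to a gap. Given a function $u$ on the terminals and a function $v$ on the gaps, let $\phi$ be the linear functional taking the value $u_xv_b$ on the chord from the terminal $x$ to the gap $b$. Equation \eqref{balance} holds if and only if it holds after applying every such $\phi$.

Let $e=(x,y)$ and $s=(a,b)$. In both cases $a<x<b<y$ and $x<a<y<b$, adding the four terms gives
\[
\phi(\partial Q(e,s))=(u_x-u_y)\,(\one_s(x)-\one_s(y))\,(v_b-v_a).
\]
The right side vanishes when $e$ and $s$ do not cross. Put $z_x=v_{x+1/2}-v_{x-1/2}$, where $v_{n+1/2}=v_{1/2}$. As $v$ varies, $z$ ranges over all vectors with sum zero. We have $v_b-v_a=z^T\one_s$ and $\phi(\partial\Pi)=z^Tu$. So applying $\phi$ to \eqref{balance} gives
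\[
\sum_sw_s(z^T\one_s)(\one_s^TLu)=z^Tu ,
\]
which is \eqref{inverse}.

The boundaries of the pieces of any quadrangulation add up to $\partial\Pi$. So a random quadrangulation as in the theorem gives \eqref{balance}.

The reverse step is the analogue for quadrilaterals of the linear description of triangulations by Dantzig, Hoffman and Hu \cite{DHH}. Suppose that $\sum_Qm(Q)\,\partial Q=t\,\partial\Pi$, where $m\ge0$ is not identically zero. Pick $Q$ in the support of $m$. A side of $Q$ which is a diagonal of $\Pi$ must cancel, so it is also a side of a quadrilateral in the support lying across that diagonal. Continuing outward, we obtain a quadrangulation inside the support. Subtract from $m$ the largest multiple of it that keeps $m\ge0$. The support shrinks, and the equation persists with $t$ reduced by that multiple. When we reach $m=0$ we have $t=0$. Starting from \eqref{balance}, the multiples subtracted therefore sum to $1$, and they are the required probabilities.
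\end{proof}

Let $i<j$ be marked points. Say that a quadrilateral with corners $q_1<q_2<q_3<q_4$ \emph{covers} $[i,j]$ if $q_1<i$, $j<q_4$, and at least one of $q_2,q_3$ lies in $[i,j]$.

\begin{lemma}\label{cover}
If $W(N)=d_w$, then for every $[i,j]$,
\[
\sum_{Q(e,s)\text{ covers }[i,j]}c_ew_s\le1 .
\]
\end{lemma}

\begin{proof}
Let $\psi$ take the value $1$ on the chord from $q'$ to $q$ when $q<i<j<q'$, the value $-1$ on its reverse, and the value $0$ on all other chords. On a quadrilateral, the side from $q_4$ to $q_1$ contributes $1$ when $q_1<i$ and $j<q_4$. This is cancelled exactly when $[i,j]$ lies strictly between two consecutive corners, and there are no other contributions. So $\psi(\partial Q)$ is $1$ if $Q$ covers $[i,j]$, and $0$ otherwise. Also $\psi(\partial\Pi)\le1$, since only the side from $n$ to $\frac12$ can contribute positively. Now apply $\psi$ to \eqref{balance}.
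\end{proof}

\subsection{Crossings}
For $s=(a,b)$ and $e=(x,y)$, write $s\prec e$ if $a<x<b<y$. The next lemma is the heart of the proof. We show that a random walk of three steps along crossings closes up into a four-cycle with probability bounded below, while Lemma~\ref{cover} bounds the same probability above. This approach was suggested by the linear Zarankiewicz bounds for geometric bipartite graphs, such as those in \cite{COZ}, although we do not use those bounds.

\begin{lemma}\label{crossing}
Let $W(N)=d_w$. Let $T$ be the matrix with $T_{es}=\sqrt{c_ew_s}$ if $s\prec e$, and $T_{es}=0$ otherwise. Then its operator norm satisfies $\|T\|^2\le12$.
\end{lemma}

\begin{proof}
We may assume that $\lambda=\|T\|$ is positive. Since $T$ has non-negative entries, there are non-negative unit vectors $\alpha,\beta$ with $T\beta=\lambda\alpha$ and $T^T\alpha=\lambda\beta$. Put
\[
g_e=\sqrt{c_e}\,\alpha_e,\qquad h_s=\sqrt{w_s}\,\beta_s,\qquad
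G_s=\sum_{e:\,s\prec e}g_e,\qquad H_e=\sum_{s:\,s\prec e}h_s .
\]
Then
\begin{equation}\label{eigen}
c_eH_e=\lambda g_e,\qquad w_sG_s=\lambda h_s,\qquad \sum_{s\prec e}g_eh_s=\lambda .
\end{equation}

Choose a pair $s\prec e$ with probability $g_eh_s/\lambda$. Given this pair, independently choose $s'\prec e$ with probability $h_{s'}/H_e$, and $e'\succ s$ with probability $g_{e'}/G_s$. By \eqref{eigen}, each possible outcome has probability
\begin{equation}\label{outcome}
\frac{g_eh_s\,g_{e'}h_{s'}}{\lambda H_eG_s}=\lambda^{-3}\,c_ew_s\,g_{e'}h_{s'} .
\end{equation}
Write $s=(a,b)$, $e=(x,y)$, $s'=(a',b')$ and $e'=(x',y')$. We always have
\begin{equation}\label{orders}
a<x<b<y,\qquad a'<x<b'<y,\qquad a<x'<b<y' .
\end{equation}
Call the outcome \emph{closed} if $s'\prec e'$ and $Q(e,s)$ covers $[x',b']$. Sum \eqref{outcome} over closed outcomes, first over $(e,s)$ with $(e',s')$ fixed. Lemma~\ref{cover} gives
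\begin{equation}\label{upper}
\Pr(\text{closed})\le\lambda^{-3}\sum_{s'\prec e'}g_{e'}h_{s'}=\lambda^{-2}.
\end{equation}

By \eqref{orders}, the outcome is closed in each of the following two cases.
\begin{enumerate}
\item[(i)] $y'\ge y$, $x'\le x$ and $a'\le a$. Here $a'\le a<x'\le x<b'<y\le y'$, and the corner $x$ lies in $[x',b']$.
\item[(ii)] $y'\ge y$, $x'>x$ and $b'\ge b$. Here $a,a'<x<x'<b\le b'<y\le y'$, and the corner $b$ lies in $[x',b']$.
\end{enumerate}
Define three functions of the random pair $(e,s)$:
\[
p_1=\Pr(y'\ge y\mid e,s),\quad p_2=\Pr(a'\le a\mid e,s),\quad p_3=\Pr(b'\ge b\mid e,s).
\]
Since $e'$ and $s'$ are conditionally independent, the two cases give
\[
\Pr(\text{closed}\mid e,s)\ge p_1\min(p_2,p_3).
\]

We claim that $\Pr(p_k\le t)\le t$ for each $k$ and all $t\ge0$. Given $s$, the chords $e$ and $e'$ are independent and identically distributed, and $p_1$ is a non-increasing function of $y$. If $y_0$ is the least possible value of $y$ for which $p_1\le t$, then
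\[
\Pr(p_1\le t\mid s)=\Pr(y\ge y_0\mid s)=\Pr(y'\ge y_0\mid s)\le t .
\]
If there is no such value, the probability is zero. The same argument applies to $p_2$ and $p_3$, because $s$ and $s'$ are independent and identically distributed given $e$. This proves the claim, and a union bound now yields
\begin{align*}
\Pr(\text{closed})&\ge\int_0^1\!\!\int_0^1\Pr(p_1>t,\ p_2>r,\ p_3>r)\,dt\,dr\\
&\ge\int_0^1\!\!\int_0^1\max(1-t-2r,\,0)\,dt\,dr=\frac1{12}.
\end{align*}
Comparing with \eqref{upper}, we get $\lambda^2\le12$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Write $W(N)=d_w$ by Theorem~\ref{splits}. Let $X$ be the matrix, with rows indexed by wires, that has $X_{es}=\sqrt{c_ew_s}$ if $e\times s$ and $X_{es}=0$ otherwise. Then $X=T+T'$, where $T'$ records the crossings with $x<a<y<b$. The proof of Lemma~\ref{crossing} uses only the order of the marked points and the inequality of Lemma~\ref{cover}, in which wires and splits play the same role. Exchanging them gives $\|T'\|^2\le12$. Hence $\|XX^T\|\le(2\sqrt{12})^2=48$.

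We now choose $f$ as in the Schur test. The matrix $XX^T$ is symmetric with non-negative entries, so it is a direct sum of irreducible blocks. Taking a Perron vector for each block gives a strictly positive vector $\alpha$ with $XX^T\alpha\le48\alpha$ in every entry. For $f_e=\sqrt{c_e}\,\alpha_e$ this inequality reads
\[
\sqrt{c_e}\sum_{s\times e}w_sF_s\le\frac{48f_e}{\sqrt{c_e}} .
\]
Thus $\kappa(f)\le48$, and by Lemma~\ref{wiring} we may take $N'=N_f$.
\end{proof}

\subsection{Arbitrary Kalmanson metrics}
A Kalmanson metric obtained from data need not be the resistance metric of any network, planar or not. There is then no response matrix to approximate, but the distances can still be matched.

\begin{theorem}\label{metric}
There is an absolute constant $D$ such that, for every Kalmanson metric $d$, some circular planar network $N'$ without interior nodes satisfies $d\le W(N')\le Dd$.
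\end{theorem}

We use the Steiner point removal theorem of Chang, Conroy, Le, Milenkovi\'c, Solomon and Than \cite{SPR}, which provides an absolute constant $D_0$ with the following property. In any connected planar graph with edge lengths and terminals, the nodes can be partitioned into connected sets, each containing one terminal. Contracting these sets, and giving each remaining edge the original distance between its two terminals as length, multiplies every distance between terminals by a factor in $[1,D_0]$. We combine this with the greedy spanner of \cite{ADDJS} and with long ears, as used for outerplanar metrics in \cite{GNRS}.

\begin{proof}
Write $d=d_w$, and apply the quoted theorem to $\Sigma(w)$ with lengths $w_s$. No two edges of the resulting graph on $[n]$ cross as chords, since they would give disjoint paths in the disk joining interlaced pairs of terminals. Go through its edges in order of increasing length $\ell_e$. Keep $e$ only if the edges already kept contain no path of length at most $7\ell_e$ between its ends. The graph $H$ of kept edges has $d\le d_H\le7D_0d$. The last edge kept in any cycle is a longest one, so every cycle is more than $8$ times as long as each of its edges.

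Give each edge of $H$ the resistance $\ell_e$. Then $W(H)\le d_H$. We will show that $W(H)\ge d_H/11$. Multiplying all resistances by $11$ then proves the theorem with $D=77D_0$.

Both $W(H)$ and $d_H$ add across cut-vertices, and they agree on bridges. So we may assume that $H$ is a polygon with non-crossing diagonals. Let $P$ be a shortest path from $x$ to $y$, of length $\rho$, whose first edge $e_0$ has length $\ell_0$. Build $H$ from $e_0$ by attaching its bounded faces one at a time. Each face is attached along one old edge, its \emph{base}, and adds a path with new interior nodes, its \emph{ear}. The edge $e_0$ is a base at most twice, and every other edge at most once.

If $P$ meets a face, it first does so at an end of the base, since those two ends separate the new nodes from the other old ones. It cannot leave the face and return, because the detour would join the ends of an edge and be longer than that edge. For the same reason it cannot use the whole ear. So $P$ uses a piece of the ear of some length $\delta\ge0$, starting at one end, and the rest of the ear has length $\Lambda>0$. If $e$ is the base, then $\delta\le\Lambda+\ell_e$ because $P$ is shortest, and $\delta+\Lambda>7\ell_e$. Therefore $\Lambda>3\ell_e$ and $\delta\le\frac43\Lambda$.

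Give each node of $P$ a voltage equal to its distance from $x$. As each face is attached, interpolate linearly by length along the rest of its ear. If $\Delta_e$ is the voltage drop on the base, the power dissipated in that part of the ear is at most
\[
\frac{(\delta+|\Delta_e|)^2}{\Lambda}\le\frac{2\delta^2}{\Lambda}+\frac{2\Delta_e^2}{\Lambda}\le\frac83\,\delta+\frac23\,\frac{\Delta_e^2}{\ell_e}.
\]
The path $P$ dissipates $\rho$, of which $e_0$ dissipates $\ell_0$, and the lengths $\delta$ sum to $\rho-\ell_0$. So the total power $S$ satisfies
\[
S\le\rho+\tfrac83(\rho-\ell_0)+\tfrac23(S+\ell_0),
\]
and hence $S\le11\rho$. By \eqref{res}, $W(H)_{xy}\ge\rho^2/S\ge\rho/11$.
\end{proof}

\subsection{Obstructions}
Theorem~\ref{main} fails badly for general networks, even if we may reorder the terminals and ask only for the resistances.

\begin{theorem}\label{far}
Let $N$ be obtained from $K_{3,3}$ by replacing each edge with a path of $\ell$ unit resistors, and let all $n=9\ell-3$ nodes be terminals. If $N'$ is circular planar in some circular order and $W(N)\le W(N')\le\kappa W(N)$, then $\kappa>n/36$.
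\end{theorem}

\begin{proof}
Put voltage $0$ on one of the nine paths, let it rise linearly to $1$ along the four adjacent paths, and put voltage $1$ elsewhere. The power is $4/\ell$. So nodes on two disjoint paths are at resistance at least $\ell/4$.

Draw $N$ with straight chords, using the circular order of $N'$. In every drawing of $K_{3,3}$, two edges without a common end cross \cite{Tutte}. Hence there are resistors $ik$ and $jl$ on disjoint paths, with $i,j,k,l$ in circular order. Theorem~\ref{forcey}, applied to $W'=W(N')$, gives
\[
\ell/2\le W'_{ij}+W'_{kl}\le W'_{ik}+W'_{jl}\le2\kappa . \qedhere
\]
\end{proof}

Finally we ask which graphs force the Kalmanson property. A \emph{terminal $K_{2,3}$ minor} is a $K_{2,3}$ minor in which each of the five contracted connected sets contains a terminal. Naves and Shepherd \cite{NS} prove that a $2$-connected graph with no such minor either has at most four terminals or is a subgraph of a \emph{web}. A web is a plane graph, with all terminals on its outer face and with triangular inner faces, in which each inner face may be filled with an arbitrary graph attached only at its three corners.

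\begin{theorem}\label{graphs}
For a connected graph with terminals, the following are equivalent.
\begin{enumerate}
\item[(a)] For every choice of conductances, $W$ is Kalmanson in some circular order.
\item[(b)] There is no terminal $K_{2,3}$ minor.
\end{enumerate}
\end{theorem}

\begin{proof}
Suppose there is such a minor. Choose one terminal in each contracted set, calling them $x,x'$ on one side and $y_1,y_2,y_3$ on the other. Give conductance $t$ to the edges inside these sets, $1$ to the six edges of the minor, and $1/t$ to all others. As $t\to\infty$, the resistances among the five terminals tend to those of $K_{2,3}$ with unit edges. These are $1$ for the pairs $y_iy_j$, and $2/3$ for all other pairs. So for large $t$, the sum $W_{xx'}+W_{y_iy_j}$ is strictly the largest of the three sums on $\{x,x',y_i,y_j\}$. In a Kalmanson order the chord $xx'$ would then separate every two of $y_1,y_2,y_3$, which is impossible.

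Now assume (b), and use induction on the number of nodes. A metric on at most four points is Kalmanson in some order: with four points, put a pairing of largest sum on the diagonals. In a subgraph of a web, Kron reduction replaces the filling of each face by edges along its three sides, and then Theorem~\ref{forcey} applies.

By \cite{NS}, the remaining case is a union of two smaller connected graphs meeting in one node $v$. If one of them has no terminal other than possibly $v$, discard it. Otherwise make $v$ a terminal of both. Each part satisfies (b), since a contracted set containing $v$ can be enlarged by the whole of the other part. By induction and Theorem~\ref{splits}, each part has a circular split system. Read both circular orders starting from $v$ and concatenate them, listing $v$ only once. For every split, the side avoiding $v$ is still an interval. Resistances add through $v$, so these intervals, with their weights, give the resistance metric of the union. It is therefore Kalmanson, and remains so if $v$ is removed from the terminals.
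\end{proof}

\section{Reconstruction}\label{recon}

The proof of Theorem~\ref{main} gives a procedure which starts from a measured response matrix $M$ and requires no test of circular minors.

\begin{enumerate}
\item[\textbf{Step 1.}] Compute $W$ by \eqref{res}, and solve the linear equations $W=d_w$. The network is Kalmanson exactly when all $w_s\ge0$.
\item[\textbf{Step 2.}] Draw the splits of positive weight as chords, and form $\Sigma(w)$.
\item[\textbf{Step 3.}] Choose positive weights $f$ on the wires and compute $\kappa(f)$ from \eqref{kappa}. The weights obtained from Perron vectors of $XX^T$ always give $\kappa(f)\le48$.
\item[\textbf{Step 4.}] Trace each wire $e$ across $\Sigma(w)$, adding the conductance $f_e/(w_sF_s)$ where it crosses $s$. The result is a circular planar $\kappa(f)$-approximation.
\end{enumerate}

\begin{example}
For the network of Example~\ref{five}, try the simple choice $f=c$.
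\[
\begin{array}{c|cccccccccc}
s&1&2&3&4&5&12&23&34&45&15\\ \hline
F_s&5&5&5&5&4&6&6&6&5&5\\
102\,w_sF_s&45&60&60&45&60&18&12&18&45&45
\end{array}
\]
Summing the last row over the splits that cross a wire gives $162$ for the wires $12$ and $34$, $156$ for $23$, $168$ for $45$ and $15$, and $198$ for $13$ and $24$. So $\kappa(f)=198/102=33/17$, and this network is within a factor of $2$ of a planar one.
\end{example}

\section{Constants and future directions}\label{future}

Theorem~\ref{main} has no dependence on $n$, and Example~\ref{five} shows that its factor cannot be $1$. We have not determined the best constant, and we do not expect it to be $48$. The constant in Theorem~\ref{metric} inherits the large constant of \cite{SPR}. A direct construction that allows interior nodes might do much better.

Corollary~\ref{local}(b) also suggests a finer question. Suppose that the Kron reduction of $N$ to every set of $k$ terminals has a circular planar equivalent. Must $N$ have a circular planar $\kappa_k$-approximation, where $\kappa_k$ is independent of $n$ and tends to $1$ as $k$ grows? Our result gives $\kappa_k\le48$ for all $k\ge4$.

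\end{document}
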